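\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\al{\alpha}
\def\la{\lambda}
\def\sg{\sigma}
\def\vp{\varphi}
\def\vt{\vartheta}
\def\om{\omega}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\pa{\partial}
\def\na{\nabla}
\def\ov{\overline}
\def\wt{\widetilde}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\dd{\,\mathrm d}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\sa{\mathsf a}
\def\sfb{\mathsf b}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
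\DeclareMathOperator{\dv}{div}

\title{\Large\bf Carleman estimates for time-fractional advection-diffusion equations of all orders and the sharp regularity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Carleman estimate for parabolic operators containing Caputo terms $q(x,t)\pa_t^\al$ of arbitrary orders $\al\in(0,1)$. The coefficient $q$ need only be bounded if $\al\le3/4$. If $\al>3/4$, it must be H\"older continuous with exponent $4\al-3$ in $x$ and $(4\al-3)/3$ in $t$. We deduce H\"older stability for the lateral Cauchy problem on the whole time interval. These conditions are optimal in every dimension: if either exponent is lowered, even uniqueness fails, with a positive coefficient and zero initial value. In particular, for bounded coefficients the order $3/4$ is the exact threshold.

\medskip
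\noindent{\bf Keywords}\quad time-fractional advection-diffusion equation, Carleman estimate, lateral Cauchy problem, non-uniqueness
\end{abstract}

\section{Introduction and main results}

A solute in a heterogeneous medium may be trapped for long periods. The mobile/immobile model of \cite{SB} accounts for this by adding to the diffusion equation a multiple of the Caputo derivative
$$
\pa_t^\al u(t)=\frac1{\Ga(1-\al)}\int_0^t(t-r)^{-\al}u'(r)\dd r,\qquad0<\al<1.
$$
We study the general form of this model,
\begin{equation}\label{eq}
Lu:=\pa_tu+\sum_{j=1}^Jq_j(x,t)\pa_t^{\al_j}u-\sum_{i,j=1}^na_{ij}(x,t)\pa_i\pa_ju+b(x,t)\cdot\na u+c(x,t)u=F,
\end{equation}
where $0<\al_J<\dots<\al_1<1$. The lateral Cauchy problem asks whether the initial value and the Cauchy data on a part of the boundary determine $u$ stably.

Li, Huang and Yamamoto \cite{LHY} treated the fractional terms as perturbations in a parabolic Carleman estimate, and obtained H\"older stability in two situations. For $\al_1<1/2$ and bounded $q_j(x,t)$, their estimate holds on a short interval $(0,\varepsilon)$. For rational orders up to $3/4$, time-independent coefficients and zero initial value, it holds on $(\varepsilon,T-\varepsilon)$ and involves fractional derivatives of the data. They observed that their method stops at $3/4$ and left general orders open. Lin and Nakamura \cite{LN1} proved a local Carleman estimate and unique continuation for multi-term equations of arbitrary orders, with constant $q_j$ and smooth $a_{ij}$. Their paper \cite{LN2} concerns the removal of the initial condition, and remarks that smooth $q_j(x)$ may be allowed. Related inverse source problems are studied in \cite{K,KM} for the order $1/2$, and in \cite{Hu} for a single term with a time-independent Lipschitz coefficient. Here we treat all orders and determine exactly how much H\"older regularity of $q_j$ is needed.

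Let $\Om\subset\R^n$, $n\ge1$, be a bounded $C^2$ domain with outward unit normal $\nu$. Put $Q=\Om\times(0,T)$ and $\Sigma=\pa\Om\times(0,T)$. All coefficients are real. The matrix $a=(a_{ij})\in C^1(\ov Q)$ is symmetric and uniformly positive definite, $b,c\in L^\infty(Q)$, and $\pa_{\nu_A}u=a\na u\cdot\nu$. We write $H^{k,l}(Q)=L^2(0,T;H^k(\Om))\cap H^l(0,T;L^2(\Om))$. For $\sg,\gamma\in(0,1]$, let $\cC^{\sg,\gamma}$ be the class of bounded functions with
$$
|q(x,t)-q(x',t')|\le C(|x-x'|^\sg+|t-t'|^\gamma).
$$
Our assumption on the fractional terms, which involves no sign condition, is
\begin{equation}\label{H}
q_j\in L^\infty(Q)\ \text{ if }\al_j\le\tfrac34,\qquad
q_j\in\cC^{4\al_j-3,\,(4\al_j-3)/3}(\ov Q)\ \text{ if }\al_j>\tfrac34 .
\end{equation}

Let $\Ga\subset\pa\Om$ be non-empty and relatively open. As in \cite{LHY}, the construction of \cite{FI} (see \cite[Lemma 4.1]{Y}), applied to an enlargement of $\Om$ across $\Ga$, gives $d\in C^2(\ov\Om)$ with
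$$
d>0\text{ on }\Om\cup\Ga,\qquad d=0\text{ on }\pa\Om\setminus\Ga,\qquad|\na d|>0\text{ on }\ov\Om .
$$
For $s,\la\ge1$ we set
$$
\vp=\e^{\la d},\qquad\eta=s\la\vp,\qquad\Phi(x,t)=s\vp(x)-g(t),
$$
where $g\in W^{2,\infty}(0,T)$ is any function such that
\begin{equation}\label{g}
g'\ge0,\qquad|g''|\le s^3 .
\end{equation}

\begin{thm}\label{T1}
Assume \eqref{H}. There are $\la_0,C>0$, and for each $\la\ge\la_0$ a number $s_0(\la)$, such that
\begin{align*}
&\la\int_Q\Big\{\frac{|\pa_tu|^2+|\na^2u|^2}{\eta}+\sum_{j=1}^J\eta^{3-4\al_j}|\pa_t^{\al_j}u|^2+\eta|\na u|^2+\eta^3|u|^2\Big\}\e^{2\Phi}\dd x\dd t\\
&\qquad\le C\int_Q|Lu|^2\e^{2\Phi}\dd x\dd t+C\int_{\Ga\times(0,T)}\eta|\pa_\nu u|^2\e^{2\Phi}\dd S\dd t
\end{align*}
for all $s\ge s_0(\la)$, all $g$ satisfying \eqref{g}, and all $u\in H^{2,1}(Q)$ that vanish on $\Sigma$, at $t=0$, and for $t\ge T-1/s$.
\end{thm}

The freedom in the choice of $g$ allows us to prove stability up to the final time.

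\begin{thm}\label{T2}
Assume \eqref{H}, and let $\Om_0$ be open with $\ov{\Om_0}\subset\Om\cup\Ga$. There are $C>0$ and $\theta\in(0,1)$ such that every solution $u\in H^{2,1}(Q)$ of \eqref{eq} satisfies
$$
\|u\|_{H^{1,1}(\Om_0\times(0,T))}\le C\big(\cD+M^{1-\theta}\cD^\theta\big),
$$
where $M=\|u\|_{H^{1,0}(Q)}$ and
$$
\cD=\|u(\cdot,0)\|_{H^1(\Om)}+\|F\|_{L^2(Q)}+\|u\|_{H^1(\Ga\times(0,T))}+\|\pa_{\nu_A}u\|_{L^2(\Ga\times(0,T))} .
$$
\end{thm}

The data norm is that of \cite[Theorem 2]{LHY}. That theorem is thus extended from $\al_1<1/2$ to $\al_1\le3/4$ with no new assumption, to all orders under \eqref{H}, and from $(0,\varepsilon)$ to $(0,T)$.

Since the fractional terms are of lower order, one might expect boundedness of $q_j$ to suffice for every order. Our last result shows that it does not, and that neither exponent in \eqref{H} can be lowered.

\begin{thm}\label{T3}
Let $n\ge1$, $\frac34<\al<1$ and $\sg=4\al-3$. Suppose that $\sup_\Ga x\cdot e<\sup_\Om x\cdot e$ for some unit vector $e$. Then each of the classes
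$$
\text{\rm(a)}\ \bigcap_{0<\gamma<\sg/3}\cC^{1,\gamma}(\ov Q),\qquad\qquad
\text{\rm(b)}\ \bigcap_{0<\gamma<\sg}\cC^{\gamma,\gamma/2}(\ov Q)
$$
contains a function $q$ with $\frac12\le q\le\frac32$ for which the equation
\begin{equation}\label{model}
\pa_tu+q(x,t)\pa_t^\al u-\Delta u=0\quad\text{in }Q
\end{equation}
has a real solution $u\in C^2(\ov Q)$, not identically zero, that vanishes near $\ov\Om\times\{0\}$ and near $\ov\Ga\times[0,T]$.
\end{thm}

For \eqref{model} and such $\Ga$, Theorems \ref{T2} and \ref{T3} give the following classification, for uniqueness and for H\"older stability alike.
\begin{itemize}
\item They hold for all $q\in L^\infty(Q)$ if and only if $\al\le3/4$.
\item They hold for all $q\in\cC^{\sg',\gamma'}(\ov Q)$ if and only if $\min\{\sg',3\gamma'\}\ge4\al-3$.
\end{itemize}

We prove Theorem \ref{T1} by localizing and freezing the coefficients. The principle that the convexity of the weight dictates the localization scales is taken from Koch and Tataru \cite{KT}. Their condition on parabolic principal parts, Lipschitz in $x$ and $C^{1/3}$ in $t$, is the formal limit of \eqref{H} as $\al_j\to1$. The spatial exponent is consistent with known estimates for H\"older potentials \cite{BG,GS,V}, in which a $C^\sg$ potential of size $N$ requires $s\ge CN^{2/(3+\sg)}$; here $N=s^{2\al}$.

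For Theorem \ref{T3} we use Gaussian asymptotic solutions as in H\"ormander \cite{H60}. We also follow the classical scheme of Pli\'s \cite{P} and H\"ormander \cite{H75}, in which solutions of increasing frequency accumulate at a surface and the error is put into a coefficient. The new point is that our wave packets have disjoint supports and are connected only through the memory of $\pa_t^\al$. This yields real examples in one space dimension, with no advection term and no potential.

Section \ref{S2} contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section \ref{S3} that of Theorem \ref{T3}. Section \ref{S4} lists the questions that we leave open.

\section{Carleman estimate for all orders and its application}\label{S2}

If $v$ vanishes for $t\le0$, an integration by parts gives
\begin{equation}\label{March}
\pa_t^\al v(t)=c_\al\int_0^\infty\frac{v(t)-v(t-r)}{r^{1+\al}}\dd r,\qquad c_\al=\frac\al{\Ga(1-\al)} .
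\end{equation}
We take this as the definition for all functions on $\R$ that vanish near $-\infty$. Under the transform $v\mapsto\int\e^{-pt}v\dd t$, $\re p\ge0$, it becomes multiplication by $p^\al$. Norms without subscripts are $L^2$ norms. The letters $C$ and $c$ in estimates denote positive constants.

\subsection{Carleman estimate for all orders}

In this subsection constants are independent of $s$, $\la$ and $g$. We first estimate the memory term.

\begin{lem}\label{Lmem}
Let $\om>0$ be non-increasing on $\R$, let $h>0$, and let $v\in H^1(\R)$ have compact support. The following hold with $C$ independent of $\om$, $h$ and $v$.
\begin{enumerate}
\item[\rm(i)] $\|\om\pa_t^\al v\|\le C(h^{1-\al}\|\om v'\|+h^{-\al}\|\om v\|)$.
\item[\rm(ii)] If $v=0$ for $t\ge t_1$, then $\|\om\pa_t^\al v\|_{L^2(t_1+h,\infty)}\le Ch^{-\al}\|\om v\|$.
\item[\rm(iii)] If $\sum_\iota|\chi_\iota(t)-\chi_\iota(t-r)|^2\le\min\{1,r/h\}^2$ for all $t\in\R$ and $r>0$, then
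$\sum_\iota\|\om[\pa_t^\al,\chi_\iota]v\|^2\le Ch^{-2\al}\|\om v\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Monotonicity gives $\|\om v(\cdot-r)\|\le\|\om v\|$ and $\|\om(v-v(\cdot-r))\|\le r\|\om v'\|$. For (i), split \eqref{March} at $r=h$ and use Minkowski's inequality. In (ii) only $r\ge h$ contributes. For (iii), apply Minkowski's inequality in $\ell^2(L^2)$ to
\[
[\pa_t^\al,\chi_\iota]v(t)=c_\al\int_0^\infty\big(\chi_\iota(t)-\chi_\iota(t-r)\big)v(t-r)\,r^{-1-\al}\dd r.\qedhere
\]
\end{proof}

The next lemma is the standard computation of \cite{FI,Y}, made uniform in a complex parameter.

\begin{lem}\label{Lell}
Fix $C_0>0$. For $\la$ and $s$ large,
\begin{align*}
&\la\int_\Om\Big\{\frac{|zv|^2+|\na^2v|^2}\eta+\eta|\na v|^2+\eta^3|v|^2\Big\}\e^{2s\vp}\\
&\qquad\le C\int_\Om\Big|zv-\sum a_{ij}(x,t_0)\pa_i\pa_jv\Big|^2\e^{2s\vp}+C\int_\Ga\eta|\pa_\nu v|^2\e^{2s\vp}
\end{align*}
for all $t_0\in[0,T]$, all $v\in H^2(\Om)\cap H^1_0(\Om)$, and all $z\in\mathbb C$ with $\re z\ge-C_0(1+|\im z|)^{\al_1}$.
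\end{lem}

\begin{proof}
First-order terms can be absorbed, so we may work with $\cA=\dv(a(\cdot,t_0)\na)$. Write $a[\xi]=\sum a_{ij}\xi_i\ov{\xi_j}$. For a real $C^1$ vector field $V$ and $w\in H^2(\Om)$, Rellich's identity reads
\begin{align}\label{Rel}
-2\re\int_\Om(\cA w)\,V\cdot\na\ov w
={}&\int_\Om\Big\{2\re\sum a_{ij}(\pa_iV_l)\pa_jw\,\pa_l\ov w-(\dv V)a[\na w]-(V\cdot\na a)[\na w]\Big\}\notag\\
&+\int_{\pa\Om}\Big\{(V\cdot\nu)a[\na w]-2\re\big(\pa_{\nu_A}w\;V\cdot\na\ov w\big)\Big\}.
\end{align}
Put $z=\mu+\ii\tau$, $\mu_\pm=\max\{\pm\mu,0\}$, $w=\e^{s\vp}v$, $\kappa=a[\na d]$ and $V=\eta\,a\na d$. Define
$$
P_1w=-\cA w+(\mu-\eta^2\kappa)w,\qquad P_2w=\ii\tau w+2V\cdot\na w+2\la\eta\kappa w .
$$
Then $P_1w+P_2w=\e^{s\vp}(z-\cA)v+O(\la\eta|w|)$. Since $P_1$ is symmetric, $\re(P_1w,\ii\tau w)=0$.

We have $\pa_iV_l=\la\eta(\pa_id)(a\na d)_l+O(\eta)$, and so $\dv V=\la\eta\kappa+O(\eta)$. As $w=0$ on $\pa\Om$, the boundary integrand in \eqref{Rel} equals $-(V\cdot\nu)a[\nu]|\pa_\nu w|^2$. It is non-negative outside $\Ga$, where $\na d=-|\na d|\nu$. Dropping also the non-negative term $2\la\eta|a\na d\cdot\na w|^2$, we get
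\begin{align*}
\re(-\cA w,\,2V\cdot\na w+2\la\eta\kappa w)\ge{}&\int_\Om\big\{\la\eta\kappa\,a[\na w]-C\eta|\na w|^2-C\la^2\eta|w||\na w|\big\}\\
&-C\int_\Ga\eta|\pa_\nu w|^2 .
\end{align*}
Another integration by parts gives
$$
\re\big((\mu-\eta^2\kappa)w,\,2V\cdot\na w+2\la\eta\kappa w\big)=\int_\Om\big\{\mu\eta(\la\kappa+O(1))+\eta^3(\la\kappa^2+O(1))\big\}|w|^2 .
$$
Since $\la/\eta\le1/s$, for large $\la$ and $s$ we obtain
\begin{align*}
&\|P_1w\|^2+\|P_2w\|^2+\la\int_\Om(\eta|\na w|^2+\eta^3|w|^2)\\
&\qquad\le C\|\e^{s\vp}(z-\cA)v\|^2+C\int_\Ga\eta|\pa_\nu w|^2+C\la\mu_-\int_\Om\eta|w|^2 .
\end{align*}
By the definition of $P_2$, the left side also controls $\la\int\eta^{-1}\tau^2|w|^2$. The last term is then absorbed for large $s$, because
$\mu_-\eta\le C\eta^{2\al_1-2}(\eta^3+\eta^{-1}\tau^2)$.

Finally, apply the Dirichlet estimate $\mu_+\|f\|+\|f\|_{H^2}\le C\|(\mu_+-\cA)f\|$ to $f=\eta^{-1/2}w$. Since $(\mu_+-\cA)w=P_1w+(\eta^2\kappa+\mu_-)w$ and $\mu_-\le C(1+|\tau|)$, this bounds $\la\int\eta^{-1}(\mu^2|w|^2+|\na^2w|^2)$ by the quantities already controlled. Returning to $v$ gives the result.
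\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Extend $u$ by zero to $t\in\R$, and extend $g$ affinely as a $C^1$ function. For $t<0$, extend $a$ and the $q_j$ with $\al_j>3/4$ by their values at $t=0$, and the other coefficients by zero. Put $Q'=\Om\times(-\infty,T)$ and
$$
\cN(u)=\int_{Q'}\Big\{\frac{|\pa_tu|^2+|\na^2u|^2}\eta+\eta|\na u|^2+\eta^3|u|^2\Big\}\e^{2\Phi},\qquad
B(u)=\int_{\Ga\times\R}\eta|\pa_\nu u|^2\e^{2\Phi}.
$$
Lemma \ref{Lmem}(i), applied for each $x$ with $h=\eta^{-2}$, gives
\begin{equation}\label{frac}
\int_{Q'}\eta^{3-4\al_j}|\pa_t^{\al_j}u|^2\e^{2\Phi}\le C\cN(u).
\end{equation}
So it suffices to estimate $\la\cN(u)$. We assume $s\ge\max\{\la,9\}$.

{\it Step 1: localization.} Take $\chi\in C_0^\infty(-1,1)$ with $\sum_{l\in\Z}\chi(\cdot-l)^2=1$. Put $\eta_m=s\la\e^m$ and
$$
\chi_\iota(x,t)=\chi(\la d(x)-m)\,\chi(\eta_m^{3/2}t-l_0)\prod_{i=1}^n\chi(\eta_m^{1/2}x_i-l_i),
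$$
where $\iota=(m,l_0,\dots,l_n)\in\Z^{n+2}$ and $m\ge0$. Then $\sum\chi_\iota^2=1$, the supports have bounded overlap, and $\e^{-1}\le\eta/\eta_m\le\e$ on $\supp\chi_\iota$. Since $\la^2\le\eta$,
$$
|\na\chi_\iota|\le C\eta^{1/2},\qquad|\na^2\chi_\iota|\le C\eta,\qquad|\pa_t\chi_\iota|\le C\eta^{3/2}.
$$
Leibniz's rule and Lemma \ref{Lmem}(iii) with $h=\eta^{-3/2}$ therefore give
\begin{equation}\label{loc}
\cN(u)\le C\sum_\iota\cN(\chi_\iota u),\qquad\sum_\iota\|\e^\Phi[L,\chi_\iota]u\|_{L^2(Q')}^2\le C\cN(u).
\end{equation}

{\it Step 2: freezing the coefficients.} Fix a nonzero piece $v=\chi_\iota u$. Its time support lies in an interval $[t_0-h,t_0+h]$ with $h=\eta_m^{-3/2}\le s^{-3/2}$. Since $u=0$ for $t\ge T-1/s$, the interval $I=[t_0-h,t_0+2h]$ lies in $(-\infty,T)$. Put
$$
\mu=g'(t_0)\ge0,\qquad\Phi_0=s\vp-g(t_0)-\mu(t-t_0).
$$
By \eqref{g}, $|\Phi-\Phi_0|\le2$ for $t\in I$.

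Pick $x_0$ in the spatial support of $\chi_\iota$. Let $c_j=q_j(x_0,t_0)$ if $\al_j>3/4$, and $c_j=0$ otherwise. For $x$ in that spatial support and $t\in I$, assumption \eqref{H} gives
\begin{equation}\label{freeze}
|q_j(x,t)-c_j|\le C\eta^{3/2-2\al_j},\qquad|a(x,t)-a(x,t_0)|\le C\eta^{-1/2}.
\end{equation}
Let $L_\iota=\pa_t+\sum c_j\pa_t^{\al_j}-\sum a_{ij}(x,t_0)\pa_i\pa_j$. Under the Fourier transform of $\e^{-\mu t}v$ in $t$, its time part becomes
$$
z=p+\sum_jc_jp^{\al_j},\qquad p=\mu+\ii\tau .
$$
Since $|z-p|\le C(1+|p|)^{\al_1}$ and $\al_1<1$, the numbers $1+|z|$ and $1+|p|$ are comparable, and $\re z\ge-C(1+|z|)^{\al_1}$. If $\re z<0$, this forces $|\re z|\le C(1+|\im z|)$. So Lemma \ref{Lell} applies with a fixed $C_0$, and Plancherel's theorem gives
$$
\la\cN(v)\le C\|\e^{\Phi_0}L_\iota v\|^2_{L^2(\Om\times\R)}+CB(v).
$$
Outside $I$, only the memory terms survive in $L_\iota v$. By Lemma \ref{Lmem}(ii) they contribute at most $C\cN(v)$. On $\Om\times I$, by \eqref{freeze} and \eqref{frac} for $v$, the difference $(L-L_\iota)v$ also contributes at most $C\cN(v)$. For large $\la$ we conclude that
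$$
\la\cN(\chi_\iota u)\le C\|\e^\Phi L(\chi_\iota u)\|^2_{L^2(Q')}+CB(\chi_\iota u).
$$

Summing over $\iota$ and using \eqref{loc} yields $\la\cN(u)\le C\|\e^\Phi Lu\|_{L^2(Q)}^2+CB(u)+C\cN(u)$. The last term is absorbed for $\la\ge\la_0$.
\end{proof}

\subsection{Application to a lateral Cauchy problem}

Let $\mathcal H$ be the space of functions in $H^{2,1}(Q)$ that vanish on $\Sigma$ and at $t=0$. Now write $\cA=\dv(a(x,t)\na)$. We need two estimates for the forward problem. The first removes the initial and Dirichlet data.

\begin{lem}\label{Llift}
Let $U\in H^{2,1}(Q)$ with $D:=\|U(\cdot,0)\|_{H^1(\Om)}+\|U\|_{H^1(\Sigma)}<\infty$. There is $Y\in U+\mathcal H$ such that
$$
\|Y\|_{H^{1,1}(Q)}+\|LY\|_{L^2(Q)}+\|\pa_\nu Y\|_{L^2(\Sigma)}\le CD .
$$
\end{lem}

\begin{proof}
By classical parabolic theory, $\pa_t-\cA$ maps $\mathcal H$ onto $L^2(Q)$. So there is $Y\in U+\mathcal H$ with $\pa_tY=\cA Y$. Multiply this equation by $\pa_tY$ and integrate by parts, which is justified by smoothing $Y$ in $t$. The lateral boundary term is the integral of $(\pa_{\nu_A}Y)\pa_tU$, so Gronwall's inequality gives
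$$
\|Y\|_{H^{1,1}(Q)}^2\le CD^2+CD\|\pa_\nu Y\|_{L^2(\Sigma)} .
$$
Identity \eqref{Rel}, with $V=\nu$ on $\pa\Om$, gives $\|\pa_\nu Y\|_{L^2(\Sigma)}\le C(\|Y\|_{H^{1,1}(Q)}+D)$. Hence both norms are at most $CD$. Finally $\|LY\|\le C\|Y\|_{H^{1,1}(Q)}$, because $\|\pa_t^{\al_j}Y\|\le C\|\pa_tY\|$.
\end{proof}

The second estimate will carry smallness across a final time interval of length $O(1/s)$.

\begin{lem}\label{Lfor}
There are $\Lambda,\rho_0,C>0$ such that, for $\rho\ge\rho_0$, $\Psi=\rho d(x)-\Lambda\rho^2t$ and $v\in\mathcal H$,
$$
\big\|\e^\Psi\big(|\pa_tv|+|\na^2v|+\rho|\na v|+\rho^2|v|\big)\big\|_{L^2(Q)}\le C\|\e^\Psi Lv\|_{L^2(Q)} .
$$
\end{lem}

\begin{proof}
For $w\in\mathcal H$ and $\mu\ge1$, multiplication by $w$ and by $\pa_tw$, followed by elliptic regularity, gives
$$
\|\pa_tw\|+\|\na^2w\|+\mu^{1/2}\|\na w\|+\mu\|w\|\le C\|(\pa_t+\mu-\cA)w\| .
$$
Take $w=\e^\Psi v$ and $\mu=\Lambda\rho^2$. The conjugation and the local lower-order terms add $O(\rho|\na w|+\rho^2|w|)$, which is absorbed by fixing $\Lambda$ large. The proof of Lemma \ref{Lmem}(i) applies on $(-\infty,T)$ and gives
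$$
\|\e^\Psi\pa_t^{\al_j}v\|\le C\rho^{2\al_j-2}\big(\|\e^\Psi\pa_tv\|+\rho^2\|\e^\Psi v\|\big).
$$
These terms are absorbed for large $\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Choose $\delta>0$ with $d\ge4\delta$ on $\Om_0$. Take $\chi\in C^2(\ov\Om)$ equal to $1$ where $d\ge\delta$ and to $0$ where $d\le\delta/2$. Apply Lemma \ref{Llift} to $U=\chi u$, and put $v=\chi u-Y\in\mathcal H$. Then
$$
Lv=F_1+F_2,\qquad F_1=\chi F-LY,\qquad F_2=[L,\chi]u .
$$
Here $\|F_1\|+\|\pa_\nu v\|_{L^2(\Sigma)}\le C\cD$, $\|F_2\|\le CM$, and $F_2=0$ where $d>\delta$. Lemma \ref{Lfor} with $\rho=\rho_0$ gives $\|v\|_{H^{2,1}(Q)}\le C(M+\cD)$.

Fix $\la=\la_0$ and $R\ge1$ with $R^2\ge2\max\vp$. For large $s$, put $T_i=T-iR/s$. Let $\kappa_i(t)$ be a cut-off equal to $1$ for $t\le T_{i+1}$ and to $0$ for $t\ge T_i$, with $|\kappa_i'|\le Cs$.

We apply Theorem \ref{T1} to $\kappa_1v$ with $g(t)=\frac12s^3(t-T_3)_+^2$. For $t\le T_2$ we have $L(\kappa_1v)=Lv$, because $L$ involves only the past. For $t\ge T_2$ we have $\Phi\le0$, and we use $\|L(\kappa_1v)\|\le Cs(M+\cD)$. With $\Om'=\{x\in\Om:d>2\delta\}$, it follows that
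$$
s^{-1/2}\exp(s\e^{2\la\delta})\,\|v\|_{H^{2,1}(\Om'\times(0,T_3))}\le C\e^{Cs}\cD+Cs\exp(s\e^{\la\delta})M .
$$
Therefore, for some $c_1>0$,
\begin{equation}\label{early}
\|v\|_{H^{2,1}(\Om'\times(0,T_3))}\le CE_s,\qquad E_s:=\e^{Cs}\cD+\e^{-c_1s}M .
\end{equation}

Next let $\wt v=(1-\kappa_3)v$, which vanishes for $t\le T_4$. By \eqref{early}, $L\wt v=Lv-L(\kappa_3v)$ has norm at most $CsE_s$ on $\Om'\times(0,T)$. On all of $Q$ its norm is at most $Cs(M+\cD)$. Apply Lemma \ref{Lfor} with $\rho=\varepsilon s$, adding a constant to $\Psi$ so that $\Psi=\rho d-\Lambda\rho^2(t-T_4)$. Fix $\varepsilon>0$ with $4\Lambda R\varepsilon\le\delta$ and $\varepsilon\max d\le c_1/2$. For $T_4\le t\le T$ we then have $\Psi\ge3\delta\rho$ on $\Om_0$, $\Psi\le2\delta\rho$ outside $\Om'$, and $\Psi\le c_1s/2$ everywhere. Hence
$$
\|\wt v\|_{H^{2,1}(\Om_0\times(0,T))}\le Cs\e^{c_1s/2}E_s+Cs\e^{-\delta\varepsilon s}(M+\cD).
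$$

Together with \eqref{early}, this gives $C_2,c_2,s_1>0$ such that
$$
\|v\|_{H^{2,1}(\Om_0\times(0,T))}\le C(\e^{C_2s}\cD+\e^{-c_2s}M)\qquad(s\ge s_1).
$$
If $\cD=0$, let $s\to\infty$. If $\cD\ge M$, take $s=s_1$. Otherwise take $s=s_1+(C_2+c_2)^{-1}\log(M/\cD)$. Since $u=v+Y$ on $\Om_0\times(0,T)$, the theorem follows with $\theta=c_2/(C_2+c_2)$.
\end{proof}

\begin{rem}
If $\|u\|_{L^2(0,T;H^{3/2}(\Ga))}$ is added to $\cD$, elliptic regularity gives $\|Y\|_{H^{2,1}(Q)}\le C\cD$. Theorem \ref{T2} then holds with the $H^{2,1}$ norm on the left.
\end{rem}

\section{Non-uniqueness below the critical regularity}\label{S3}

In this section $\frac34<\al<1$, $\sg=4\al-3$, $(x,t)\in\R^2$ and $y=x+t$. The derivative $\pa_t^\al$ is given by \eqref{March}. The notation is otherwise independent of Section \ref{S2}. We construct a solution of $\pa_tu+q\pa_t^\al u=\pa_x^2u$ in a half-plane $\{y<\delta\}$ that vanishes for $y\le0$. Cases (a) and (b) of Theorem \ref{T3} are treated together.

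The plan is as follows. A rough coefficient $q_0$ admits Gaussian wave packets in small disjoint boxes. A much smaller coefficient $q_1$ makes each packet generate a non-oscillating bump. The memory of these bumps keeps $\pa_t^\al u$ away from zero between the packets, so that $\pa_t^\al u$ is small only on a set of small density. We solve the equation exactly on that set. Elsewhere we divide the error by $\pa_t^\al u$ and add the quotient to the coefficient.

\subsection{Scales and the rough coefficient}

On the strip $\Pi=\{0<y<1\}$ put
$$
k=k(y)=2^{1/y},\qquad A=A(y)=\exp\Big(-\int_y^1k\Big).
$$
Thus $A'=kA$ and $|k^{(i)}|\le C_ik(\log k)^{2i}$. In particular $|(\sqrt k)'|\le Ck$. So for $0\le r<y$ and $I=\int_{y-r}^yk$,
\begin{equation}\label{past}
A(y-r)=\e^{-I}A(y),\qquad k(y)\le k(y-r)\le C(1+I)^2k(y).
\end{equation}
It follows that $Ak^m\to0$ as $y\to0$, for every $m$. Functions carrying the factor $A$ are extended by zero to $y\le0$.

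We write $\lesssim$ for inequalities that hold up to a constant and a power of $\log k$. The symbol $o(\cdot)$ refers to $y\to0$, uniformly on $\Pi$. Let $\cS^m$ be the class of smooth functions on $\Pi$ with
$$
|\pa_x^i\pa_t^la|\lesssim k^{m+i/2+3l/2}\qquad\text{for all }i,l\ge0 .
$$
We call $f$ \emph{negligible}, and write $f\equiv0$, if
$$
|\pa^\beta f|\le CAk^{-20+2|\beta|}\qquad(|\beta|\le2),
$$
where $\pa^\beta$ denotes a derivative in $(x,t)$.

\begin{lem}\label{Lsym}
The map $a\mapsto A^{-1}\pa_t^\al(Aa)$ sends $\cS^m$ to $\cS^{m+3\al/2}$.
\end{lem}

\begin{proof}
Let $F_a(r)=\e^{-I}a(x,t-r)$, extended by zero for $r\ge y$. Then
$$
A^{-1}\pa_t^\al(Aa)=c_\al\int_0^\infty\big(F_a(0)-F_a(r)\big)r^{-1-\al}\dd r .
$$
We have $|\pa_y^iI|=|\int_{y-r}^yk^{(i)}|\le C(\log k(y-r))^{2i}I$. By \eqref{past}, $|\pa_x^i\pa_t^lF_a(r)|\lesssim k^{m+i/2+3l/2}$ uniformly in $r$, since $\e^{-I}$ absorbs all powers of $1+I$. Moreover $\pa_rF_a=-F_{ka+\pa_ta}$, and $ka+\pa_ta\in\cS^{m+3/2}$. Hence
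$$
|\pa_x^i\pa_t^l(F_a(0)-F_a(r))|\lesssim k^{m+i/2+3l/2}\min\{1,k^{3/2}r\}.
$$
Integration in $r$ completes the proof.
\end{proof}

Fix a large integer $j_0$. To each \emph{level} $j\ge j_0$ we attach the numbers
$$
K=2^j,\qquad\ell=j^{-2}K^{-1/2},\qquad h=\ell/K,\qquad\epsilon=K^{-2\al}/h=j^2K^{-\sg/2}.
$$
Choose three real smooth functions on $\R$, the first two with values in $[0,1]$:
\begin{itemize}
\item $\psi\in C_0^\infty(-1,1)$, equal to $1$ on $[-\frac34,\frac34]$;
\item $\phi$ of period $1$, supported in $(\frac14,\frac12)+\Z$ and equal to $1$ on some interval;
\item $\Lambda$ of period $10$, with $\Lambda(\xi)=\xi$ for $|\xi|\le4$.
\end{itemize}
The functions $\phi_j=\psi(1/y-j)\phi(Kt)$ have disjoint supports, on which $K/2\le k\le2K$. Indeed, $\phi$ separates consecutive levels and $\psi$ separates the others. Define
$$
q_0=1+\sum_{j\ge j_0}j\epsilon\,\phi_j\,\Lambda(\xi_j),\qquad
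\xi_j=\begin{cases}t/(jh)&\text{in case (a)},\\-x/(j\ell)+5\lfloor Kt\rfloor&\text{in case (b)}.\end{cases}
$$
Each term is smooth, since $\lfloor Kt\rfloor$ is locally constant on $\supp\phi_j$. Up to powers of $j$, the $j$th term has size $K^{-\sg/2}$. The derivatives $\pa_x$ and $\pa_t$ cost factors $1$ and $K^{3/2}$ in case (a), and $K^{1/2}$ and $K$ in case (b). So its norm is $O(j^CK^{(3\gamma-\sg)/2})$ in $\cC^{1,\gamma}$ in case (a), and $O(j^CK^{(\gamma-\sg)/2})$ in $\cC^{\gamma,\gamma/2}$ in case (b). Thus $q_0$ has the regularity required in Theorem \ref{T3}. Also $q_0\in\cS^0$ and $q_0=1+o(1)$. Put
$$
L_0=\pa_t+q_0\pa_t^\al-\pa_x^2 .
$$

At level $j$, consider the points $(x_*,t_*)=((10ji+l)\ell,\,10jlh)$ with $i,l\in\Z$, and the disjoint rectangles
$$
|X|\le j,\quad|S|\le j,\qquad\text{where }X=\frac{x-x_*}\ell,\quad S=\frac{t-t_*}h .
$$
We call such a rectangle a \emph{box} if $\phi_j=1$ and $\operatorname{dist}(\xi_j,10\Z)\le4$ on it. Let $y_*,k_*,q_*$ be the values of $y,k,q_0$ at its centre. On a box,
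\begin{equation}\label{affine}
q_0=q_*+\epsilon S\ \text{ in case (a)},\qquad q_0=q_*-\epsilon X\ \text{ in case (b)}.
\end{equation}

Let $\Theta=\psi(X/2)\psi(S/2)$ on each box, and $\Theta=0$ elsewhere. Then $\Theta\in\cS^0$. We claim that, for small $y$ and $|1/y-j|\le\frac12$,
\begin{equation}\label{dense}
\int_0^{3/K}\Theta(x,t-r)\dd r\ge\frac c{j^2K}.
\end{equation}
The segment of integration contains two consecutive full periods of $\phi(Kt)$, and $\psi(1/y-j)=1$ on all rectangles of level $j$ that meet it. In case (b), $\operatorname{dist}(\xi_j,10\Z)\le\frac52$ on the segment during one of these periods. So in both cases there is a subsegment of length $c/K$ such that every rectangle of level $j$ which it meets at a point with $|X|\le1$ is a box. Among any $10j$ consecutive values of $l$, at least one gives a rectangle with $|x-x_*|\le\ell$. Hence $\Theta=1$ on a proportion at least $c/j^2$ of the subsegment, which proves \eqref{dense}. In particular, the centres of the boxes accumulate at every point of $\{y=0\}$.

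\subsection{Wave packets}

For each box choose, by continuity, $\tau>0$ and $\zeta\in\mathbb C$ such that
\begin{equation}\label{disp}
\zeta^2=\ii\tau+q_*(\ii\tau)^\al,\qquad\re\zeta=k_* .
\end{equation}
On the box, $\zeta=(1+\ii+o(1))k$ and $\tau=(2+o(1))k^2$. Define there the real phase
$$
\vt=(\im\zeta)(x-x_*)+\tau(t-t_*)
$$
and, for $m=1,2$, the differential operator
$$
D_m(\e^{\ii m\vt}f)=\e^{\ii m\vt}\sum_{l=0}^{49}\binom\al l(\ii m\tau)^{\al-l}\pa_t^lf .
$$
All estimates below are uniform over the boxes. We first show that oscillating functions have negligible memory.

\begin{lem}\label{Lloc}
If $a\in\cS^0$ is supported in the boxes and $m\in\{1,2\}$, then $(\pa_t^\al-D_m)(A\e^{\ii m\vt}a)\equiv0$.
\end{lem}

\begin{proof}
For all real $\xi$,
$$
\Big|(\ii m\tau+\ii\xi)^\al-\sum_{l=0}^{49}\binom\al l(\ii m\tau)^{\al-l}(\ii\xi)^l\Big|\le C\tau^{\al-50}|\xi|^{50}.
$$
This is Taylor's formula for $|\xi|\le\tau/2$, and it holds term by term otherwise. Let $f$ be the part of $Aa$ in one box of level $j$. Its Fourier transform in $t$ satisfies
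$$
\int|\xi|^l|\pa_x^i\widehat f(x,\xi)|\dd\xi\le Cj^CA(x+t_*)K^{i+3l/2}.
$$
Therefore, for $|\beta|\le2$,
$$
|\pa^\beta(\pa_t^\al-D_m)(\e^{\ii m\vt}f)|\le Cj^CA(x+t_*)K^{2\al-25+2|\beta|}.
$$
The left side vanishes at $(x,t)$ unless the half-line $\{x\}\times(-\infty,t]$ meets the box. In that case $A(x+t_*)\le CA(y)$ and $K\ge k(y)/2$. The half-line meets at most $K^2$ boxes of level $j$. Summing over these boxes, and then over $K\ge k/2$, proves the lemma.
\end{proof}

\begin{lem}\label{Lpack}
There are $a_1\in\cS^0$ and $\om_1\in\cS^{2\al}$, supported in the boxes, such that $a_1=1$ at the centres and
$$
L_0(A\e^{\ii\vt}a_1)\equiv0,\qquad\pa_t^\al(A\e^{\ii\vt}a_1)\equiv A\e^{\ii\vt}\om_1 .
$$
Moreover $|\om_1|\ge ck^{2\al}$ on $\supp\Theta$, and
\begin{equation}\label{slow}
|\pa_x^i\pa_t^l\om_1|\lesssim k^{i/2+3l/2}(|\om_1|+k^{-12}).
\end{equation}
\end{lem}

\begin{proof}
Fix a box and put $\sa=2\zeta/K$ and $\sfb=(\ii\tau/K^2)^\al$. Their moduli are bounded above and below, $\arg\sa=\pi/4+o(1)$, and $\arg\sfb=\al\pi/2$. Hence $\im\sa$, $\re\sfb$ and $\re(\sfb/\sa)$ have positive lower bounds.

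Let $V=\sfb S$ in case (a) and $V=-\sfb X$ in case (b). By \eqref{affine} and \eqref{disp},
$$
(\pa_t+q_0D_1-\pa_x^2)\big(\e^{k_*(x-x_*)+\ii\vt}W(X,S)\big)=h^{-1}\e^{k_*(x-x_*)+\ii\vt}(\pa_S-\sa\pa_X+V+\cR)W,
$$
where
$$
\cR=-\frac h{\ell^2}\pa_X^2+q_0\sum_{l=1}^{49}\binom\al l(\ii\tau)^{\al-l}h^{1-l}\pa_S^l .
$$
We have $h/\ell^2=j^2K^{-1/2}$, $\tau h\ge1$ and $\al>3/4$. So the coefficients of $\cR$ are affine polynomials in $(X,S)$, whose own coefficients are $O(K^{2\al-2})$.

The quadratic form $\Psi_0=-\ii\ov\sa(X+\sa S)^2/\im\sa$ is annihilated by $\pa_S-\sa\pa_X$, and $\re\Psi_0=|\sa|^2S^2-X^2$. Put
$$
\Psi=-\frac\sfb2S^2+\frac{\re\sfb}{4|\sa|^2}\Psi_0\ \text{ in case (a)},\qquad
\Psi=-\frac\sfb{2\sa}X^2-\frac{\re(\sfb/\sa)}4\Psi_0\ \text{ in case (b)}.
$$
In both cases
$$
(\pa_S-\sa\pa_X+V)\e^\Psi=0,\qquad\re\Psi\le-c(X^2+S^2).
$$
The operator $\wt\cR=\e^{-\Psi}\cR\e^\Psi$ preserves polynomials. On polynomials, $\pa_S-\sa\pa_X$ has the right inverse
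$$
(\cJ P)(X,S)=\int_0^SP(X+\sa(S-S'),S')\dd S' .
$$
Let $P=\sum_{i=0}^N(-\cJ\wt\cR)^i1$. Then $P(0,0)=1$ and
$$
(\pa_S-\sa\pa_X+V+\cR)(\e^\Psi P)=\e^\Psi\,\wt\cR(-\cJ\wt\cR)^N1 .
$$
The last polynomial has degree bounded in terms of $N$, and its coefficients are $O(K^{(2\al-2)(N+1)})$. Fix $N$ so that this is $O(K^{-23})$.

Now set
$$
W=\psi(X/j)\psi(S/j)\e^\Psi P,\qquad a_1=\e^\Xi W,\qquad\Xi=k_*(x-x_*)-\int_{y_*}^yk .
$$
Then $Aa_1=A(y_*)\e^{k_*(x-x_*)}W$. On the box, $|\Xi|\le CKjh+CKj^2(j\ell)^2\le C$, and the derivatives of $\Xi$ in $(X,S)$ are also bounded. So $a_1\in\cS^0$. Where $\max\{|X|,|S|\}\ge j/2$, we have $|\e^\Psi|\le\e^{-cj^2}$, which decays faster than every power of $K$. Thus the cut-off errors are negligible, and Lemma \ref{Lloc} gives $L_0(A\e^{\ii\vt}a_1)\equiv0$.

Define $\om_1$ by $D_1(A\e^{\ii\vt}a_1)=A\e^{\ii\vt}\om_1$. For $|X|,|S|\le j/2$ we have $\om_1=(\ii\tau)^\al\e^{\Xi+\Psi}\wt P$, where $\wt P-1$ is a polynomial of bounded degree with coefficients $O(K^{-c})$. In particular $|\wt P|\ge\frac12$ there. On the rest of the box, $\om_1$ and its derivatives decay faster than every power of $K$. The remaining assertions follow.
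\end{proof}

\subsection{Connecting the packets by the memory term}

Define
$$
q_1=2k^{-10}\Theta\,\frac{\re(\e^{\ii\vt}\om_1)}{|\om_1|^2},\qquad L_1=L_0+q_1\pa_t^\al,\qquad\mu=(|\om_1|^2+k^{-24})^{1/2}.
$$
Then $|\pa^\beta q_1|\lesssim k^{-10-2\al+2|\beta|}$, and \eqref{slow} implies
\begin{equation}\label{mu}
|\pa_x^i\pa_t^l\om_1|+|\pa_x^i\pa_t^l\mu|\lesssim k^{i/2+3l/2}\mu .
\end{equation}
The \emph{cell} of a point $(x,t)$ is the rectangle $|x'-x|\le4/k$, $|t'-t|\le16/k^2$.

\begin{lem}\label{Lapp}
There is a real smooth function $u_0$, with $|\pa^\beta u_0|\lesssim Ak^{2|\beta|}$ and with $u_0/A=1+o(1)$ at the centres of the boxes, such that the following hold.
\begin{enumerate}
\item[\rm(i)] The error $E=L_1u_0$ is negligible.
\item[\rm(ii)] The function $w=A^{-1}\pa_t^\al u_0$ satisfies $|\pa^\beta w|\le Ck^{2+2|\beta|}\mu$ for $|\beta|\le2$.
\item[\rm(iii)] The set $Z=\{|w|\le2\mu/k\}$ occupies a proportion $o(1)$ of each cell.
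\end{enumerate}
\end{lem}

\begin{proof}
The coefficient $q_1$ was chosen so that
\begin{equation}\label{rect}
q_1\re(\e^{\ii\vt}\om_1)=k^{-10}\Theta+\re\big(\e^{2\ii\vt}k^{-10}\Theta\,\om_1/\ov{\om_1}\big).
\end{equation}
We cancel the two terms on the right by finite Neumann series.

For the first term, write $A^{-1}L_0A=-k^2+\cE_0$, where
$$
\cE_0=k-k'+\pa_t-2k\pa_x-\pa_x^2+q_0A^{-1}\pa_t^\al A .
$$
By Lemma \ref{Lsym}, $\cE_0$ maps $\cS^m$ to $\cS^{m+3/2}$. Thus the real function $a_0=\sum_{i=0}^{30}(k^{-2}\cE_0)^i(k^{-12}\Theta)$ satisfies
\begin{equation}\label{a0}
L_0(Aa_0)\equiv-Ak^{-10}\Theta,\qquad a_0-k^{-12}\Theta\in\cS^{-25/2}.
\end{equation}

For the second term, conjugate $\pa_t+q_0D_2-\pa_x^2$ by $A\e^{2\ii\vt}$ on each box. The result is $p_2+\cE_2$, where
$$
p_2=2\ii\tau+q_0(2\ii\tau)^\al-(k+2\ii\im\zeta)^2=(3+o(1))k^2 .
$$
Here $\cE_2$ is a differential operator that maps $\cS^m$ to $\cS^{m+3/2}$, and $1/p_2$ satisfies the $\cS^{-2}$ estimates on the boxes. The same series therefore gives $a_2\in\cS^{-12}$, supported in $\supp\Theta$, which by Lemma \ref{Lloc} satisfies
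\begin{equation}\label{a2}
L_0(A\e^{2\ii\vt}a_2)\equiv-A\e^{2\ii\vt}k^{-10}\Theta\,\om_1/\ov{\om_1}.
\end{equation}

Put $u_0=A\re(a_0+\e^{\ii\vt}a_1+\e^{2\ii\vt}a_2)$. By Lemmas \ref{Lsym}--\ref{Lpack},
\begin{equation}\label{w}
Aw\equiv A\re(\om_0+\e^{\ii\vt}\om_1+\e^{2\ii\vt}\om_2),
\end{equation}
where $\om_0=A^{-1}\pa_t^\al(Aa_0)\in\cS^{-12+3\al/2}$, and $\om_2\in\cS^{-12+2\al}$ is supported in $\supp\Theta$. Together with \eqref{mu} and $\mu\ge k^{-12}$, this proves (ii). By \eqref{rect}--\eqref{w},
$$
E\equiv Aq_1\re(\om_0+\e^{2\ii\vt}\om_2).
$$
The derivatives of the right side are $\lesssim Ak^{-22+2|\beta|}$, which proves (i).

For (iii) we first bound $|\om_0|$ from below. At a point where $\Theta=0$ and $y$ is small, \eqref{March} and \eqref{dense} give
$$
-A^{-1}\pa_t^\al(Ak^{-12}\Theta)=\frac{c_\al}A\int_0^\infty\frac{(Ak^{-12}\Theta)(x,t-r)}{r^{1+\al}}\dd r\ge\frac{ck^{-12+\al}}{(\log k)^2}.
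$$
Here we used that the integrand is non-negative, and that $A$ and $k$ change by bounded factors for $r\le3/K$. By \eqref{a0} and Lemma \ref{Lsym}, the rest of $\om_0$ is
$$
\lesssim k^{-25/2+3\al/2}=k^{-12+\al}\,k^{-(1-\al)/2}.
$$
Since $\al<1$, we conclude that, for small $y$,
\begin{equation}\label{floor}
|\om_0|\ge\frac{ck^{-12+\al}}{(\log k)^2}\ge k^{-12}\qquad\text{where }\Theta=0 .
\end{equation}

Now fix a cell. By \eqref{mu}, $\mu$ and $\om_1$ vary by $o(\mu)$ on it. Either the cell lies in one box, or it contains a zero of $\om_1$, and then $\om_1=o(\mu)$ on it. If the cell meets $\supp\Theta$, then $|\om_1|\ge ck^{2\al}$ and $\om_0,\om_2=o(|\om_1|)$ on it. If it does not, then $\om_2=0$ and \eqref{floor} holds, while the variation of $\om_0$ is $\lesssim k^{-25/2+3\al/2}$ and hence $o(|\om_0|)$. In all cases there are constants $c_0\in\R$ and $c_1\in\mathbb C$ such that, on the cell,
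$$
w=c_0+\re(c_1\e^{\ii\vt})+o(|c_0|+|c_1|),\qquad|c_0|+|c_1|\ge\mu/2 .
$$
The oscillating term is absent unless the cell lies in one box.

In each period of $\vt$, the set where $|c_0+\re(c_1\e^{\ii\vt})|\le\varepsilon(|c_0|+|c_1|)$ has measure at most $C\sqrt\varepsilon$. Since $\vt$ is affine with $\pa_t\vt=(2+o(1))k^2$, assertion (iii) follows.
\end{proof}

\subsection{Construction of the exact solution}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $\chi=\psi(kw/(2\mu))$. Then $\supp\chi\subset Z$, and $|w|\ge\mu/k$ on $\supp(1-\chi)$. By Lemma \ref{Lapp}(ii) and \eqref{mu}, $|\pa^\beta\chi|\le Ck^{5|\beta|}$ for $|\beta|\le2$. Let $\cB$ be the Banach space of real $f\in C^2(\Pi)$ with finite norm
$$
\|f\|_\cB=\max_{|\beta|\le2}\,\sup_\Pi\frac{|\pa^\beta f|}{Ak^{-20+6|\beta|}} .
$$
Then $E\in\cB$, and multiplication by $\chi$ or by $q_0+q_1$ is bounded on $\cB$.

{\it Step 1: solving the equation where $\chi=1$.} Let
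$$
G(x,t)=\psi(x)\psi(t)(4\pi t)^{-1/2}\e^{-x^2/4t}\quad(t>0),\qquad G=0\quad(t\le0).
$$
Then $(\pa_t-\pa_x^2)G=\delta_0+R$, where $\delta_0$ is the Dirac mass and $R$ is bounded and supported in $[-1,1]\times[0,1]$. Since $\|G(\cdot,t)\|_{L^1}+t\|\pa_tG(\cdot,t)\|_{L^1}\le C$, we have
$$
\|G-G(\cdot,\cdot-r)\|_{L^1(\R^2)}\le Cr\log(2/r)\qquad(0<r<1).
$$
So $\pa_t^\al G\in L^1(\R^2)$. With $K=2^j$, put $G_j=KG(Kx,K^2t)$ and $R_j=K^3R(Kx,K^2t)$. The kernels $G_j$, $\pa_t^\al G_j$ and $R_j$ are supported in $\{|x|\le1/K,\ t\ge0\}$, and
\begin{equation}\label{ker}
\|G_j\|_{L^1}\le CK^{-2},\qquad\|\pa_t^\al G_j\|_{L^1}\le CK^{2\al-2},\qquad|R_j|\le CK^3 .
\end{equation}

Take $\rho\in C_0^\infty(-1,1)$ with $\sum_{j\in\Z}\rho(\cdot-j)=1$. For $f\in\cB$ write $f_j=\rho(1/y-j)\chi f$. For a large integer $j_1$, define
$$
\cT f=\sum_{j\ge j_1}G_j*f_j,\qquad\cK f=\sum_{j\ge j_1}R_j*f_j+(q_0+q_1)\pa_t^\al\cT f .
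$$
Then
\begin{equation}\label{param}
L_1\cT f=\chi f+\cK f\qquad\text{for }0<y<1/j_1 .
\end{equation}

Suppose that a point $(x',t')\in\supp f_j$ contributes at $(x,t)$ to the convolution with one of the three kernels. Then $x'+t'\le y+1/K$, so $A(x'+t')\le CA(y)$ and $k(y)\le4K$. As $-20+6|\beta|<0$, this gives
$$
|\pa^\beta f_j(x',t')|\le C\|f\|_\cB\,A(y)k(y)^{-20+6|\beta|}\qquad(|\beta|\le2).
$$
By \eqref{ker}, the operators $\cT$ and $\pa_t^\al\cT$ therefore have norm $O(2^{(2\al-2)j_1})$ on $\cB$.

In $\sum R_j*f_j$, only boundedly many levels contribute at each point, and for these $K$ is comparable to $k$. The integration is over a subset of the intersection of $Z$ with the cell of the point. By Lemma \ref{Lapp}(iii), this set has measure $o(K^{-3})$. Thus $\|\cK\|\to0$ as $j_1\to\infty$.

Fix $j_1$ with $\|\cK\|\le\frac12$, and put
$$
f=-(1+\cK)^{-1}E,\qquad u=u_0+\cT f .
$$
By \eqref{param},
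\begin{equation}\label{rest}
L_1u=E+\chi f+\cK f=-(1-\chi)f\qquad\text{for }0<y<1/j_1 .
\end{equation}
Extended by zero to $y\le0$, the function $u$ is $C^2$. At the centres of the boxes $u/A=1+o(1)$, so the support of $u$ contains the line $\{y=0\}$.

{\it Step 2: absorbing the remaining error.} Let $\wt w=A^{-1}\pa_t^\al u$. Since $\pa_t^\al\cT f\in\cB$, we have $\wt w=w+O(k^{-20})$ and $|\na_{x,t}\wt w|\le Ck^4\mu$. So on $\supp(1-\chi)$, for small $y$,
$$
|\wt w|\ge\frac\mu{2k}\ge\frac12k^{-13},\qquad|\na_{x,t}\wt w|\le Ck^5|\wt w| .
$$
Define $q_2=(1-\chi)f/(A\wt w)$, with $q_2=0$ where $\chi=1$. Then
$$
|q_2|\le Ck^{-7},\qquad|\na_{x,t}q_2|\le Ck^{-1}.
$$
For small $\delta>0$, the functions $q_1$ and $q_2$, extended by zero, are thus bounded and Lipschitz on $\{y<\delta\}$. Hence $q=q_0+q_1+q_2$ has the required regularity there, and $\frac12\le q\le\frac32$. By \eqref{rest},
$$
\pa_tu+q\pa_t^\al u-\pa_x^2u=0\qquad\text{in }\{y<\delta\},
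$$
all terms being zero for $y\le0$.

{\it Step 3: passage to $Q$.} Choose $0<\delta'<\min\{\delta,\,T,\,\sup_\Om x\cdot e-\sup_\Ga x\cdot e\}$. Evaluate $u$ and $q$ at
$$
\Big(x\cdot e-\sup_\Om x\cdot e-T+\delta',\ t\Big),\qquad x\in\ov\Om,\quad t\le T .
$$
Then $y\le\delta'$ on $\ov Q$, and $y<0$ on $\ov\Om\times(-\infty,0]$ and on $\ov\Ga\times[0,T]$. So $u$ vanishes near these sets, \eqref{March} agrees with the Caputo derivative, and \eqref{model} holds. Finally, $y$ takes both signs in $Q$. Hence $Q$ meets $\{y=0\}$, and $u$ does not vanish identically in $Q$.
\end{proof}

\section{Conclusions and remarks}\label{S4}

We have proved a Carleman estimate for \eqref{eq}, and H\"older stability of the lateral Cauchy problem, for all orders in $(0,1)$. The restrictions in \cite{LHY} to orders below $1/2$, or to rational orders and time-independent coefficients, are not needed. The order $3/4$, on the other hand, is a true threshold for bounded coefficients. Above it, both exponents in \eqref{H} are optimal, and the endpoint values are admissible.

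We leave two questions open. The coefficients in Theorem \ref{T3} depend on time, and we do not know whether H\"older stability holds for all time-independent $q_j\in L^\infty(\Om)$ when $\al_1>3/4$. Also, our weights are non-increasing in time, as Lemma \ref{Lmem} requires. They do not include the weight with a strict maximum at an interior time that is used for the inverse source problem in \cite{LHY}, and we have not determined the sharp regularity for that problem.

\begin{thebibliography}{99}

\bibitem{BG} A. Banerjee and N. Garofalo, Quantitative uniqueness for parabolic equations with H\"older potentials, arXiv:2604.12230.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GS} J. Galkowski and J. Shapiro, Semiclassical resolvent bounds for weakly decaying potentials, arXiv:2003.02525.

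\bibitem{H60} L. H\"ormander, Differential equations without solutions, \emph{Math. Ann.} 140 (1960), 169--173.

\bibitem{H75} L. H\"ormander, Non-uniqueness for the Cauchy problem, in \emph{Fourier Integral Operators and Partial Differential Equations}, Lecture Notes in Math. 459, Springer, 1975, 36--72.

\bibitem{Hu} X. Huang, Inverse source problems for diffusion/wave equations with time-fractional derivatives by Carleman estimates, conference report, Hokkaido University, 2021.

\bibitem{K} A. Kawamoto, H\"older stability estimate in an inverse source problem for a first and half order time fractional diffusion equation, arXiv:1611.05200.

\bibitem{KM} A. Kawamoto and M. Machida, Lipschitz stability in inverse source and inverse coefficient problems for a first- and half-order time-fractional diffusion equation, arXiv:1811.06223.

\bibitem{KT} H. Koch and D. Tataru, Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients, \emph{Comm. Partial Differential Equations} 34 (2009), 305--366; arXiv:0704.1349.

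\bibitem{LHY} Z. Li, X. Huang and M. Yamamoto, Carleman estimates for the time-fractional advection-diffusion equations and applications, arXiv:1704.06011.

\bibitem{LN1} C.-L. Lin and G. Nakamura, Unique continuation property for multi-terms time fractional diffusion equations, arXiv:1710.02384.

\bibitem{LN2} C.-L. Lin and G. Nakamura, Classical unique continuation property for multi-terms time fractional diffusion equations, arXiv:2105.04794.

\bibitem{P} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 11 (1963), 95--100.

\bibitem{SB} R. Schumer, D. A. Benson, M. M. Meerschaert and B. Baeumer, Fractal mobile/immobile solute transport, \emph{Water Resour. Res.} 39 (2003), 1296.

\bibitem{V} G. Vodev, Semiclassical resolvent estimates for H\"older potentials, arXiv:2002.12853.

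\bibitem{Y} M. Yamamoto, Carleman estimates for parabolic equations and applications, \emph{Inverse Problems} 25 (2009), 123013.

\end{thebibliography}

\end{document}
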